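# A short proof of the Ando–Choi–Effros lifting theorem respecting subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chávez-Domínguez extended the Ando–Choi–Effros lifting theorem to pairs consisting of a Banach space and a subspace. We prove both cases of his theorem, with the same constants, directly from the definitions and the Hahn–Banach theorem. The proof iterates a single lemma on finite-rank liftings.

## 1. The theorem

Scalars are real or complex. A *pair* $Y=(Y_1,Y_2)$ is a Banach space $Y_1$ with a closed subspace $Y_2$. A *map* $A:Y\to X$ between pairs always means a bounded linear operator $A:Y_1\to X_1$ with $A(Y_2)\subset X_2$. A finite-dimensional subspace $D\subset Y_1$ is regarded as the pair $(D,D\cap Y_2)$. The pair $Y$ has the *$\lambda$-BAP* if its identity can be approximated, uniformly on compact sets, by finite-rank maps $Y\to Y$ of norm at most $\lambda$.

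A pair $J$ with $J_i\subset X_i$ is a *simultaneous $M$-ideal* in $X$ if there are projections $Q_i$ of $X_i^*$ onto the annihilator of $J_i$ such that

$$
\|f\|=\|Q_if\|+\|f-Q_if\|\quad(f\in X_i^*,\ i=1,2),
\qquad
(Q_1f)|_{X_2}=Q_2(f|_{X_2})\quad(f\in X_1^*).
$$

Let $q:X_1\to X_1/J_1$ be the quotient map and put $X/J=(X_1/J_1,\,q(X_2))$. Here $q(X_2)$ is canonically isometric to $X_2/J_2$. Indeed, if $g\in X_2^*$ vanishes on $J_2$ and $f$ is a Hahn–Banach extension of $g$, then $Q_1f$ is a norm-preserving extension of $g$ vanishing on $J_1$. A *lifting* of a map $T:Y\to X/J$ is a map $L:Y\to X$ with $qL=T$.

Call an inclusion of pairs $F\subset G$ (meaning $F_i\subset G_i$) *admissible* if

$$
d(f,F_2)=d(f,G_2)\qquad(f\in F_1).
$$

A pair $Z$ is *1-injective* if, for every admissible inclusion, every map $F\to Z$ extends to a map $G\to Z$ of the same norm. We call $J$ a *Lindenstrauss pair* if $(J_1^{**},J_2^{**})$ is 1-injective.

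**Theorem** (cf. [CD, Theorem 5.4]). *Let $J$ be a simultaneous $M$-ideal in $X$, let $Y$ be a pair with $Y_1$ separable, and let $T:Y\to X/J$ be a map with $\|T\|\le1$.*

*(a) If $Y$ has the $\lambda$-BAP, then $T$ has a lifting of norm at most $\lambda$.*

*(b) If $J$ is a Lindenstrauss pair, then $T$ has a lifting of norm at most $1$.*

The definition of a 1-injective pair in [CD, Definition 5.1] contains a misprint. With the evident correction, it requires extension along all inclusions with $F_2=F_1\cap G_2$. Admissible inclusions satisfy this condition, so our hypothesis in (b) is weaker and our statement contains that of [CD]. Section 5 gives the details.

### Previous proofs

For a single space the theorem is due to Ando [An] and Choi and Effros [CE]. The standard proof is in [HWW, Section II.2]. The only proof for pairs that I know is that of [CD], which follows [HWW]. It uses:

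1. a characterization of simultaneous $M$-ideals by intersections of balls;
2. Oja's principle of local reflexivity respecting subspaces [O], and a resulting description of the bidual of a space of maps of pairs;
3. an $M$-ideal in that space of maps, and the perturbation lemma [HWW, Lemma II.2.5], which corrects a norm $1+\varepsilon$ to $1$;
4. for (a), a transfer to spaces of convergent sequences, in order to obtain contractive finite-rank projections.

A much shorter iteration is known for ideals with a suitable approximate unit. It is due to Arveson [Ar, Theorem 6], and Godefroy and Ozawa [GO, Lemma 1] give a Banach space version. General $M$-ideals need not have such approximate units [AR, Proposition 3.16].

### What is new

The proof below uses none of items 1–4, nor the one-space theorem. Lemma 1 makes Arveson's iteration work for every simultaneous $M$-ideal. We keep all norm inequalities strict and lift only approximations of $T$, so no norm ever needs correcting. We compare successive liftings only at finitely many points, so no projections on $Y$ are needed. The subspace is handled by the choice of a basis.

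The bidual operator $R$ in Lemma 1 is modelled on the one in [HWW, Lemma II.2.4] and [CD, Lemma 5.3]. The separation argument, given in full, is the classical one behind Helly's lemma and local reflexivity (cf. [S]).

Besides weakening the hypothesis in (b), the proof shows that (a) only requires $T$ to be a pointwise limit of finite-rank maps $Y\to X/J$ of norm at most $\lambda$.

## 2. The lifting step

Let $Z_i$ be the weak\* closure of $J_i$ in $X_1^{**}$, so that $Z=(Z_1,Z_2)$ is canonically $(J_1^{**},J_2^{**})$. Put $P=(I-Q_1)^*$. Dualizing the $\ell_1$-decomposition of $X_1^*$ shows that $P$ projects $X_1^{**}$ onto $Z_1$ and that

$$
\|u\|=\max\{\|Pu\|,\|(I-P)u\|\}\qquad(u\in X_1^{**}).
$$

Since $I-P$ is a contraction vanishing on $J_1$, it follows that

$$
\|z+(I-P)x\|\le\max\{\|z\|,\|qx\|\}\qquad(z\in Z_1,\ x\in X_1).\tag{1}
$$

If $x\in X_2$ and $f\in X_1^*$ vanishes on $J_2$, then $(Q_1f)(x)=Q_2(f|_{X_2})(x)=f(x)$, that is, $(Px)(f)=0$. Hence

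$$
P(X_2)\subset Z_2.\tag{2}
$$

**Lemma 1.** *Let $Y$ be a pair, and let $S:Y\to X/J$ and $A:Y\to Z$ be finite-rank maps of norm less than $r$. Let $\varepsilon>0$, and suppose that $y_1,\dots,y_n\in Y_1$ and $x_1,\dots,x_n\in X_1$ $(n\ge0)$ satisfy*

$$
Ay_k=Px_k,\qquad \|Sy_k-qx_k\|<\varepsilon .
$$

*Then $S$ has a finite-rank lifting $L$ with $\|L\|<r$ and $\|Ly_k-x_k\|<\varepsilon$ for all $k$.*

*Proof.* Replace $Y_1$ by $Y_1/(\ker S\cap\ker A)$, and replace $Y_2$ and the $y_k$ by their images. This preserves the hypotheses, so we may assume that $Y_1$ is finite-dimensional.

Extend a basis of $Y_2$ to a basis of $Y_1$. For a basis vector $b$, put $i(b)=2$ if $b\in Y_2$ and $i(b)=1$ otherwise. Choose $Bb\in X_{i(b)}$ with $qBb=Sb$. This defines a lifting $B$ of $S$, with no control on its norm. Set

$$
R=A+(I-P)B:\ Y_1\to X_1^{**}.
$$

By (1),

$$
\|R\|<r,\qquad
\|Ry_k-x_k\|=\|(I-P)(By_k-x_k)\|\le\|Sy_k-qx_k\|<\varepsilon .
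$$

Let $\mathcal C$ be the convex set of all liftings of $S$. Every choice of values $Lb\in Bb+J_{i(b)}$ on the basis defines a member of $\mathcal C$. By (2), $Rb\in Bb+Z_{i(b)}$. So $R$ lies in the pointwise weak\* closure of $\mathcal C$.

Choose $\delta>0$ with $\|R\|<(1-\delta)r$, and a $\delta$-net $e_1,\dots,e_m$ in the unit ball of $Y_1$. Let $V=\ell_\infty^{m+n}(X_1)$. For linear $L:Y_1\to X_1^{**}$ put

$$
\Phi(L)=\left(\Big(\frac{Le_j}{(1-\delta)r}\Big)_{j\le m},\ \Big(\frac{Ly_k-x_k}{\varepsilon}\Big)_{k\le n}\right)\in\ell_\infty^{m+n}(X_1^{**})=V^{**}.
$$

Then $\|\Phi(R)\|<1$, and $\Phi(R)$ is in the weak\* closure of the convex set $\Phi(\mathcal C)\subset V$. If $\Phi(\mathcal C)$ missed the open unit ball of $V$, Hahn–Banach would give a norm-one $f\in V^*$ with $\operatorname{Re}f\ge1$ on $\Phi(\mathcal C)$. The same inequality would then hold at $\Phi(R)$, which is impossible.

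So some $L\in\mathcal C$ has $\|\Phi(L)\|<1$. It satisfies $\|Ly_k-x_k\|<\varepsilon$ and

$$
\|L\|\le\max_j\|Le_j\|+\delta\|L\|<(1-\delta)r+\delta\|L\|,
$$

whence $\|L\|<r$. ∎

## 3. Proof of (a)

Let $(y_k)_{k\ge1}$ be dense in $Y_1$. Put $T_0=0$, and choose finite-rank maps $T_n:Y\to X/J$ with

$$
\|T_n\|<\lambda,\qquad \|T_ny_k-Ty_k\|<2^{-n-1}\quad(k\le n).
$$

To obtain them, compose $T$ with maps given by the $\lambda$-BAP and multiply by scalars slightly less than $1$.

Start with $L_0=0$. Given a finite-rank lifting $L_n$ of $T_n$ with $\|L_n\|<\lambda$, apply Lemma 1 with

$$
S=T_{n+1},\qquad A=PL_n,\qquad x_k=L_ny_k\ \ (k\le n),\qquad r=\lambda,\qquad\varepsilon=2^{-n}.
$$

Here $A$ is a map into $Z$ by (2). We obtain a finite-rank lifting $L_{n+1}$ of $T_{n+1}$ with

$$
\|L_{n+1}\|<\lambda,\qquad\|L_{n+1}y_k-L_ny_k\|<2^{-n}\quad(k\le n).
$$

The bounded sequence $(L_n)$ converges at every $y_k$, and hence pointwise on $Y_1$. Its limit $L$ satisfies $\|L\|\le\lambda$, $qL=T$ and $L(Y_2)\subset X_2$. ∎

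## 4. Proof of (b)

We run the same iteration on finite-dimensional domains. The next lemma carries $PL_n$ from one domain to the next. With the stronger hypothesis of [CD] it is immediate, with $D=E$. The argument is needed only because we assume less.

**Lemma 2.** *Suppose $Z$ is 1-injective. Let $E\subset Y_1$ be finite-dimensional and let $c>1$. There is a finite-dimensional $D$ with $E\subset D\subset Y_1$ such that every map $A:D\to Z$ agrees on $E$ with a map $Y\to Z$ of norm at most $c\|A\|$.*

*Proof.* Write $E=(E\cap Y_2)\oplus H$. The unit sphere of $H$ is covered by the open sets $\{h:\|h-y\|<c\,d(h,Y_2)\}$ with $y\in Y_2$. Take a finite subcover, and let $D$ be spanned by $E$ and the corresponding vectors $y$. Then

$$
d(e,D\cap Y_2)\le c\,d(e,Y_2)\qquad(e\in E),\tag{3}
$$

because both sides are seminorms vanishing on $E\cap Y_2$ and the inequality holds on the sphere of $H$.

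Let $\Gamma$ be the unit ball of $Z_1^*$, and let $\Gamma_0\subset\Gamma$ consist of the functionals vanishing on $Z_2$. Put $W_1=\ell_\infty(\Gamma)$ and $W_2=\{w\in W_1:w|_{\Gamma_0}=0\}$. The canonical inclusion $Z\subset W$ is admissible, since

$$
d(z,W_2)=\sup_{\varphi\in\Gamma_0}|\varphi(z)|=d(z,Z_2).
$$

So there is a contractive map $\pi:W\to Z$ fixing $Z_1$ pointwise.

Now let $A:D\to Z$ be a map. For $\varphi\in\Gamma_0$, (3) gives $|\varphi(Ae)|\le c\|A\|\,d(e,Y_2)$ on $E$. By Hahn–Banach, for each $\varphi\in\Gamma$ the functional $\varphi A|_E$ therefore extends to some $g_\varphi\in Y_1^*$ of norm at most $c\|A\|$, with $g_\varphi|_{Y_2}=0$ when $\varphi\in\Gamma_0$. The required map is $y\mapsto\pi\big((g_\varphi(y))_{\varphi\in\Gamma}\big)$. ∎

To prove (b), choose a sequence $(y_k)_{k\ge1}$ dense in the unit ball of $Y_1$, with a subsequence dense in the unit ball of $Y_2$. For $n\ge0$ put $E_n=\operatorname{span}\{y_1,\dots,y_n\}$ and $t_n=1-2^{-n}$. Let $D_n$ be given by Lemma 2 for $E=E_n$ and $c=t_{n+2}/t_{n+1}$.

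We construct liftings $L_n:D_n\to X$ of $t_nT|_{D_n}$ with $\|L_n\|<t_{n+1}$, starting with $L_0=0$. Given $L_n$, Lemma 2 provides a map $A_n:Y\to Z$ that agrees with $PL_n$ on $E_n$ and has norm less than $t_{n+2}$. Apply Lemma 1 on the pair $D_{n+1}$ with

$$
S=t_{n+1}T|_{D_{n+1}},\qquad A=A_n|_{D_{n+1}},\qquad x_k=L_ny_k\ \ (k\le n),\qquad r=t_{n+2},\qquad\varepsilon=2^{-n}.
$$

This is allowed because $\|Sy_k-qx_k\|\le t_{n+1}-t_n<2^{-n}$. We obtain $L_{n+1}$, and

$$
\|L_{n+1}y_k-L_ny_k\|<2^{-n}\qquad(k\le n).
$$

Thus $Ly=\lim_nL_ny$ exists for $y\in\bigcup_nE_n$, and $L$ extends to a contraction $Y_1\to X_1$ with $qL=T$. Since $Ly_k\in X_2$ whenever $y_k\in Y_2$, we have $L(Y_2)\subset X_2$. ∎

## 5. On the definition of a Lindenstrauss pair

This section is not used in the proof. It compares hypothesis (b) with [CD, Definition 5.1], where the condition on $F\subset G$ is printed, in our letters, as $G_2=G_1\cap F_2$. Recall that the bidual of a Lindenstrauss space (an $L_1$-predual) is a 1-injective Banach space.

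**The printed condition is a misprint.** It says that $G_2=F_2$, whereas the proof of [CD, Proposition 5.2(i)] applies the definition with $F_2=F_1$ and $G_2=G_1$. Read literally, it would make $J$ a Lindenstrauss pair whenever $J_1$ is a Lindenstrauss space, and (b) would be false.

To see this, let $U\subset C[0,1]$ be a closed subspace without the approximation property, which exists by [E] and the Banach–Mazur theorem. Let $(U_n)$ be increasing finite-dimensional subspaces with dense union in $U$. Let $X_1$ be the space of convergent sequences in $C[0,1]$, let $X_2$ consist of those with $x_n\in U_n$ for all $n$, and let $J_i$ consist of the null sequences in $X_i$.

If $\tau_N$ replaces the first $N$ coordinates by zero, then $\|f\|=\|f\tau_N\|+\sum_{n\le N}\|f_n\|$ for $f\in X_i^*$, where $f_n$ is the restriction of $f$ to the $n$th coordinate. Hence the projections $Q_if=\lim_Nf\tau_N$ make $J$ a simultaneous $M$-ideal. Also $J_1=C_0(\mathbb N\times[0,1])$ is a Lindenstrauss space, and $X/J=(C[0,1],U)$. The coordinates of a lifting of the inclusion $(U,U)\to X/J$ would be uniformly bounded operators $U\to U_n$ converging pointwise to the identity. This contradicts the choice of $U$.

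**The evident correction is more restrictive than intended.** Suppose that maps into $Z$ extend with the same norm whenever $F_2=F_1\cap G_2$. In $G_1=\ell_2^2$, take independent unit vectors $e,f$ with $\|e-f\|<\varepsilon$. Put $F_1=\operatorname{span}\{f\}$, $F_2=\{0\}$ and $G_2=\operatorname{span}\{e\}$. For $z\in Z_1$, extending the map $f\mapsto z$ gives $d(z,Z_2)\le\varepsilon\|z\|$. Thus $Z_1=Z_2$. This is why we ask for extension only along admissible inclusions.

**Our definition includes all the examples proposed in [CD].** These are the pairs in which $J_1$ is a Lindenstrauss space and $J_2$ is an $M$-ideal in $J_1$ [CD, Proposition 5.2(ii)]. For such a pair, $J_1^{**}=J_2^{**}\oplus_\infty Z'$, and both summands are 1-injective Banach spaces.

Let $F\subset G$ be admissible and let $(u,v):F\to(J_1^{**},J_2^{**})$ be a map, written in this decomposition. Extend $u$ to an operator $G_1\to J_2^{**}$ of the same norm. The operator $v$ factors through $F_1/F_2$, which embeds isometrically in $G_1/G_2$ by admissibility. So $v$ has an extension $G_1\to Z'$ of the same norm that vanishes on $G_2$. Together these give the required extension of $(u,v)$.
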